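\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Classification and nondegeneracy of the $SU(n+1)$ Toda system\\ with arbitrarily many minimal sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Toda system
\[
\Delta u_i+\sum_{k=1}^n a_{ik}e^{u_k}=4\pi\sum_j\gamma_{ij}\delta_{P_j},\qquad \gamma_{ij}>-1,\quad 1\le i\le n,
\]
on the Riemann sphere, with any number of sources in any position. We single out a class of \emph{minimal} sources. It realizes every local monodromy up to a scalar, and for $n=1$ it consists of the cone angles at most $2\pi$. For minimal sources, (i) we give a necessary and sufficient condition for solvability, which does not depend on the points $P_j$; (ii) we describe all solutions, and show that there is at most one as soon as there are $n+2$ nonzero sources; (iii) we prove that every solution is \emph{nondegenerate}. This extends the theorem of Troyanov and Luo--Tian to every rank. For example, negative sources $-b_j$ placed in the first equation admit exactly one solution if and only if $\max_j b_j<\frac1{n+1}\sum_j b_j<1$. The method also gives uniqueness for the mean field Toda system along a segment of supercritical parameters.
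\end{abstract}

\section{Introduction}
This paper is about the open $SU(n+1)$ Toda system with several singular sources:
\begin{equation}\label{toda}
\left\{\begin{array}{l}
\displaystyle \Delta u_i+\sum_{k=1}^n a_{ik}e^{u_k}=4\pi\sum_{j=1}^{m-1}\gamma_{ij}\delta_{P_j}\quad\text{in }\R^2=\C,\\[12pt]
u_i=-(4+2\gamma_{im})\log|z|+O(1)\quad\text{as }|z|\to\infty,
\end{array}\right.
\end{equation}
for $1\le i\le n$. Here $a_{ii}=2$, $a_{i,i\pm1}=-1$, the other $a_{ik}$ vanish, and all $\gamma_{ij}>-1$. Solutions are smooth away from the distinct points $P_j$, with $u_i=2\gamma_{ij}\log|z-P_j|+O(1)$ near $P_j$. Any solution with finite masses $\int e^{u_i}$ satisfies the second line for some $\gamma_{im}>-1$ (see \cite{LWY,MSSX}). We regard $P_m=\infty$ as one more source, possibly of strength zero. The problem then lives on $S^2=\C\cup\{\infty\}$ and is invariant under M\"obius maps.

System \eqref{toda} comes from nonabelian Chern--Simons theory and from the geometry of holomorphic curves in $\mathbb{CP}^n$. It also describes the bubbles formed by colliding sources in Toda systems of mean field type. In the blow-up analysis one needs to know when it is solvable, what its solutions are, and whether they are nondegenerate.

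Without sources, the solutions were classified by Jost and Wang \cite{JW}. For sources at $0$ and $\infty$, classification and nondegeneracy are due to Lin, Wei and Ye \cite{LWY}, who reduce the system to an explicit Fuchsian equation. With more sources that equation contains accessory parameters, and these must be chosen so that the monodromy is unitary. For $n=1$ and cone angles less than $2\pi$, the problem was settled by Troyanov \cite{T} and Luo--Tian \cite{LT}: there is an exact existence criterion, and with three or more cone points the solution is unique.

For $n\ge2$ much less is known. Lin, Nie and Wei \cite{LNW} studied three sources in the hypergeometric case. Hyder, Lin and Wei \cite{HLW} and Hyder, Wei and Yang \cite{HWY} looked for a counterpart of the Luo--Tian theorem. They obtained sufficient conditions in the coercive range, and showed that the naive analogue of the Luo--Tian inequalities is not sufficient. Special families of solutions are constructed in \cite{MSX,SWX}. Recently Lee, Li, Wei, Yang and Zhang \cite{LLWYZ} computed the Leray--Schauder degree for $SU(3)$, which gives existence whenever it is nonzero. We know of no earlier uniqueness or nondegeneracy theorem for $n\ge2$ with many non-integer sources. Our purpose is to answer all three questions, in every rank, for the sources which play the role of the angles at most $2\pi$.

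\medskip
We first fix some notation. Put $N=n+1$ and $\e(x)=\exp(2\pi\sqrt{-1}\,x)$. The \emph{exponents} at $P_j$ are
\[
\beta_{0j}=0,\qquad \beta_{ij}=\sum_{k=1}^i(1+\gamma_{kj})\quad(1\le i\le n).
\]
Integrating \eqref{toda}, we find $\int e^{u_1}=4\pi\sigma$, where
\begin{equation}\label{sigma}
\sigma=n+\sum_{j=1}^m\alpha_j,\qquad \alpha_j=\frac1N\sum_{i=0}^n(\beta_{ij}-i).
\end{equation}
A source is called \emph{minimal} if, whenever $\beta\ge1$ is one of its exponents, so is $\beta-1$. Equivalently, all sources are minimal if and only if the \emph{defect}
\begin{equation}\label{defect}
\ell(\gamma)=\sum_{j=1}^m\sum_{i=0}^n\Big(\lfloor\beta_{ij}\rfloor-\#\{k<i:\ \beta_{ij}-\beta_{kj}\in\Z\}\Big)
\end{equation}
vanishes; note that each term of this sum is nonnegative. Any list of $N$ classes in $\R/\Z$ containing $0$ is the list of exponents modulo $1$ of exactly one minimal source. For $n=1$, minimal means $\gamma\le0$. For every $n$, a source is minimal if $\beta_n\le1$, or if $\gamma_1\le0$ and $\gamma_2=\dots=\gamma_n=0$. Finally, let
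\[
\kappa=\#\{(j,k,i):\ k<i,\ \beta_{ij}-\beta_{kj}\notin\Z\},\qquad d(\gamma)=\max\{0,\ n(n+2)-\kappa\}.
\]

Solvability is governed by two conditions on unitary matrices.
\begin{itemize}
\item[(A)] There exist $g_1,\dots,g_m\in U(n+1)$ such that $g_j$ has eigenvalues $\e(\beta_{0j}),\dots,\e(\beta_{nj})$ and
\[ g_1\cdots g_m=\e(\sigma)I. \]
\item[(B)] There exist $g'_1,\dots,g'_m\in U(n)$, with $g'_j$ having eigenvalues $\e(\beta_{1j}),\dots,\e(\beta_{nj})$, and a positive definite Hermitian matrix $H$ commuting with all of them, such that
\[ g'_1\cdots g'_m=\e(\sigma I+H),\qquad \tr H=\sigma. \]
\end{itemize}
Neither condition involves the points $P_j$. Both are forms of the multiplicative Horn problem, which is solved by linear inequalities in \cite{AW,Be}.

Recall from \cite[Section 1]{LWY} that a solution $u$ comes from a multivalued holomorphic map $\nu$ into $\C^N$, with Wronskian of modulus one, such that
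\[
e^{-U_1}=2^{-n}\|\nu\|^2,\qquad U_i=\sum_ka^{ik}u_k,\qquad (a^{ik})=(a_{ik})^{-1}.
\]
The function $U_1$ determines $u$, and the monodromy of $\nu$ is unitary. We write $\mathcal C(u)$ for the algebra of matrices commuting with this monodromy. Our main result is the following.

\begin{theorem}\label{main}
Assume that all sources are minimal.
\begin{itemize}
\item[(i)] Existence: \eqref{toda} has a solution if and only if {\rm(B)} holds and {\rm(A)} holds with matrices whose commutant has dimension $d(\gamma)+1$.
\item[(ii)] Classification: if $u$ is one solution, then $\dim_\C\mathcal C(u)=d(\gamma)+1$, and the solutions $\widetilde u$ of \eqref{toda} are given, without repetition, by
\[
e^{-\widetilde U_1}=2^{-n}\langle M\nu,\nu\rangle,\qquad M\in\mathcal C(u),\quad M=M^*>0,\quad\det M=1.
\]
In particular they form a manifold diffeomorphic to $\R^{d(\gamma)}$.
\end{itemize}
\end{theorem}

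A nonzero minimal source contributes at least $n$ to $\kappa$. So $d(\gamma)=0$ when there are at least $n+2$ of them. In that case (i) asks for irreducible matrices in (A), and (ii) says that the solution is unique. Without sources we recover the $n(n+2)$-dimensional family of \cite{JW}. Here are two cases in which the criterion becomes explicit.

\begin{corollary}\label{cor1}
Let $\gamma_{1j}=-b_j\in(-1,0)$ and $\gamma_{ij}=0$ for $i\ge2$ and all $j$. Put $b=\frac1{n+1}\sum_jb_j$. Then \eqref{toda} is solvable if and only if $b<1$ and one of the following holds:
\begin{itemize}
\item[(a)] $b_j<b$ for all $j$, in which case the solution is unique;
\item[(b)] $m=n+1$ and all $b_j$ are equal, in which case the solutions form an $n$-dimensional family.
\end{itemize}
\end{corollary}

For $n=1$, case (a) is the theorem of Troyanov and Luo--Tian. In the next corollary sources occur in every equation.

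\begin{corollary}\label{cor2}
Let $m\ge3$, and let the sources at $P_1,\dots,P_{m-2}$ be as in Corollary \ref{cor1}. Suppose that the exponents $\beta_i$ at $P_{m-1}$ and $\beta_i'$ at $P_m$ are all less than $1$. Put $c=\frac1{n+1}\big(\sum_i\beta_i+\sum_i\beta_i'+\sum_jb_j\big)$. If \eqref{toda} has a solution, then it is unique and
\begin{equation}\label{inter}
\beta_0<c-\beta_n'<\beta_1<c-\beta_{n-1}'<\dots<\beta_n<c-\beta_0'.
\end{equation}
Conversely, if $c<1$ and \eqref{inter} holds, then \eqref{toda} has a solution.
\end{corollary}

We next turn to the linearized system
\begin{equation}\label{lin}
\Delta\phi_i+\sum_{k=1}^na_{ik}e^{u_k}\phi_k=0\quad\text{in }\R^2,\qquad\phi_i\in L^\infty(\R^2;\R).
\end{equation}

\begin{theorem}\label{nondeg}
Let $u$ be a solution of \eqref{toda}. If all sources are minimal, then the solutions of \eqref{lin} are exactly the tangent vectors to the family in Theorem \ref{main}. For arbitrary sources, they form a space of dimension at most $\dim_\C\mathcal C(u)-1+2\ell(\gamma)$.
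\end{theorem}

We do not classify the solutions when the defect is positive. The appendix shows that nondegeneracy can then fail, even if every $\gamma_{ij}$ is negative. However, (A) and (B) remain necessary, and for irreducible monodromy they are sufficient if the defect is allowed to move. Call two systems of sources on $S^2$ \emph{equivalent} if they have the same $\sigma$ and, at every point, the same exponents modulo $1$, counted with multiplicity. A point without source has exponents $0,1,\dots,n$. By \eqref{sigma} and \eqref{defect}, equivalent systems have the same defect. Hence a minimal system is equivalent only to itself.

\begin{theorem}\label{general}
Let $\gamma_{ij}>-1$ be arbitrary. If \eqref{toda} has a solution, then {\rm(A)} and {\rm(B)} hold. Moreover, some equivalent system of sources admits a solution with irreducible monodromy if and only if {\rm(B)} holds and {\rm(A)} holds with irreducible matrices.
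\end{theorem}

The uniqueness argument also applies to the mean field system on the unit sphere,
\begin{equation}\label{mf}
\Delta_{S^2}w_i+\sum_{k=1}^na_{ik}\rho_k\Big(\frac{h_ke^{w_k}}{\int_{S^2}h_ke^{w_k}}-\frac1{4\pi}\Big)=0,\qquad\int_{S^2}w_i=0.
\end{equation}

\begin{theorem}\label{meanfield}
Let $0<b<1$ and $\rho_k=4\pi(n+1-k)(k-b)$. Let $h_2=\dots=h_n=1$, and let $h_1>0$ be smooth with $\Delta_{S^2}\log h_1\le(n+1)b$. Then \eqref{mf} has at most one solution. In particular, if $h_1=1$, the only solution is $w=0$.
\end{theorem}

For $n\ge2$ these parameters are supercritical, since $\rho_n>4\pi$.

\medskip
Let us describe the method. A solution gives a flat unitary bundle $V$ with a holomorphic line subbundle $F$. The central observation is that $\Hom(V/F,V)$ has Euler characteristic $-\ell(\gamma)$. When $\ell(\gamma)=0$, the Riemann--Roch theorem produces a bounded holomorphic map between the bundles of any two solutions, and the maximum principle makes this map constant. The same count solves the $\bar\partial$-problem behind nondegeneracy. For existence we show that a generic pair $(V,F)$ is polystable and apply the Mehta--Seshadri theorem.

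The closest earlier work is that of de Borbon and Panov \cite{dBP}, who reproved the case $n=1$ with an explicit parabolic bundle of rank two. The use of an Euler characteristic to produce a morphism goes back to Katz's rigidity criterion \cite{K}. The deformation argument for subbundles is in the spirit of \cite{Sch,Be}.

Section 2 attaches the pair $(V,F)$ to a solution. Sections 3, 4 and 5 treat classification, nondegeneracy and existence. The corollaries are proved in section 6 and Theorem \ref{meanfield} in section 7. The appendix discusses an example for $SU(3)$.

\section{Curves and parabolic bundles attached to a solution}
Let $\Sigma=S^2\setminus\{P_1,\dots,P_m\}$. At a point $p\in S^2$ we use the coordinate $t=z-p$, or $t=1/z$ if $p=\infty$. We put $\sigma_p=0$ for $p\neq\infty$ and $\sigma_\infty=\sigma$. The notation $f\asymp g$ means that $f/g$ and $g/f$ are bounded.

\subsection{Unitary curves}
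A \emph{unitary curve} is a holomorphic map $v$ from the universal cover of $\Sigma$ to $\C^N\setminus\{0\}$ with linearly independent components and unitary monodromy, such that $\|v\|\asymp|t|^{-\sigma_p}$ near each puncture $p$. Set $\Lambda_0=1$, $\Lambda_k=v\wedge v'\wedge\dots\wedge v^{(k-1)}$, and
\begin{equation}\label{pl}
e^{u_k}=\frac{4\|\Lambda_{k-1}\|^2\|\Lambda_{k+1}\|^2}{\|\Lambda_k\|^4},\qquad1\le k\le n.
\end{equation}
The metrics $e^{u_k}|dz|^2$ do not change under a change of coordinate, or when $v$ is multiplied by a holomorphic function. The following local description is known; see \cite{MSSX}.

\begin{lemma}\label{curve}
{\rm(a)} Let $v$ be a unitary curve. For each $p\in S^2$ there are numbers $0=\widetilde\beta_0<\dots<\widetilde\beta_n$ and an orthonormal basis in which the components of $v$ are $t^{\widetilde\beta_i-\sigma_p}f_i(t)$, with $f_i$ holomorphic and $f_i(0)\ne0$. Formula \eqref{pl} defines a solution of the Toda system with finitely many sources, with exponents $\widetilde\beta_i$ at $p$, and with $\int e^{u_1}=4\pi\sigma$.

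{\rm(b)} Every solution of \eqref{toda} arises in this way from $v=\nu\prod_{j<m}(z-P_j)^{\alpha_j}$.
\end{lemma}

\begin{proof}
(a) Diagonalize the monodromy around $p$. By the growth bound, each component of $v$ is a real power of $t$ times a holomorphic function. In each eigenspace choose an orthonormal basis adapted to the filtration by order of vanishing. Then the components have distinct orders, which gives the stated form. By Vandermonde's formula, the curve $t^{\sigma_p}v$, differentiated in $t$, satisfies
\[
\|\Lambda_k\|\asymp|t|^{\widetilde\beta_0+\dots+\widetilde\beta_{k-1}-k(k-1)/2}.
\]
So $e^{u_k}|dz|^2\asymp|t|^{2(\widetilde\beta_k-\widetilde\beta_{k-1}-1)}|dt|^2$. In particular the zeros of $\Lambda_N$ accumulate nowhere on $S^2$. Away from them, $\log\|\Lambda_N\|$ is harmonic and the Pl\"ucker formulas read $\Delta\log\|\Lambda_k\|^2=e^{u_k}$ for $1\le k\le n$. These are the Toda equations, and the case $k=1$ gives the value of the integral.

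(b) The map $\nu$ satisfies \eqref{pl} by \cite[Section 1]{LWY}. We have $\|\nu\|\asymp|z-P_j|^{-\alpha_j}$ near $P_j$ for $j<m$, and $\|\nu\|\asymp|z|^{n+\alpha_m}$ near $\infty$. By \eqref{sigma}, $v$ is a unitary curve.
\end{proof}

\subsection{Parabolic bundles}
We recall some standard material from \cite{MS,Si,Y}. A \emph{parabolic bundle} is a holomorphic vector bundle $E$ on $\Sigma$ with a Hermitian norm, given up to $\asymp$. It is required to have, near each puncture, a holomorphic frame $(e_a)$ with
\[
\Big\|\sum c_ae_a\Big\|\asymp\sum|c_a||t|^{\theta_a},\qquad0\le\theta_a<1.
\]
The numbers $\theta_a$, taken modulo $1$, are the \emph{weights}. These frames extend $E$ to a bundle $E_0$ on $S^2$, whose holomorphic sections are the bounded holomorphic sections of $E$. One sets $\deg E=\deg E_0+\sum\theta_a$, summing over all punctures, and $H^i(E)=H^i(S^2,E_0)$. The Riemann--Roch theorem becomes
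\begin{equation}\label{RR}
\chi(E)=\dim H^0(E)-\dim H^1(E)=\rk E+\deg E-\sum\theta_a.
\end{equation}

Morphisms are bounded holomorphic maps, and subbundles are restrictions of subbundles of $E_0$. Subbundles, quotients, tensor products and $\Hom$ bundles are parabolic for the induced norms. The degree and $\chi$ are additive in exact sequences. Stability, semistability and polystability are defined as usual by the slope $\deg E/\rk E$. We call $E$ \emph{ample} if all its nonzero quotients have positive degree. This means that all its Harder--Narasimhan slopes are positive. Since a torsion sheaf has no $H^1$, and no coherent sheaf on a curve has $H^2$,
\begin{equation}\label{onto}
\text{if $E\to E'$ is onto at a generic point, then $H^1(E)\to H^1(E')$ is onto.}
\end{equation}

A flat unitary bundle on $\Sigma$ is parabolic of degree $0$, and its local monodromies have eigenvalues $\e(\theta_a)$. Let $L_x$ be the trivial line bundle with norm $(1+|z|^2)^{-x/2}$. It has degree $x$, weight $x$ at $\infty$, and weight $0$ elsewhere. We use the following form of the theorem of Mehta and Seshadri \cite{MS}; for real weights and any genus see \cite{Bi,Si}.

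\medskip\noindent
\textbf{(MS)} \emph{A parabolic bundle $E$ is polystable of slope $x$ if and only if $E\otimes L_{-x}$ is isomorphic to a flat unitary bundle. It is stable if and only if the monodromy of that flat bundle is irreducible.}

\begin{lemma}\label{flat}
A bounded section $s$ of a flat unitary bundle on $\Sigma$ with $s_{z\bar z}=0$ is parallel.
\end{lemma}

\begin{proof}
We have $\Delta\|s\|^2=4\|s_z\|^2+4\|s_{\bar z}\|^2$, and a bounded subharmonic function on $\Sigma$ is constant.
\end{proof}

\subsection{Pairs and their index}
A \emph{pair} $(V,F)$ consists of a parabolic bundle $V$ and a line subbundle $F\cong L_{-\sigma}$, where $V$ has rank $N$, degree $0$, and weights $\beta_{ij}-\sigma_{P_j}$ $(0\le i\le n)$ at $P_j$. The quotient $G=V/F$ has degree $\sigma$, and its weights are those with $i\ge1$. By Lemma \ref{curve}, a solution of \eqref{toda} gives a pair. Namely, $V$ is the flat bundle defined by the monodromy of $v$, and $F$ is spanned by the section $v$.

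\begin{lemma}\label{ample}
Let $(V,F)$ be a pair with $V$ flat unitary, and let $v$ be the section of $F$ corresponding to $1\in L_{-\sigma}$. Then $v$ is a unitary curve if and only if $G$ is ample.
\end{lemma}

\begin{proof}
As $V$ is polystable, its subbundles have degree at most $0$, and those of degree $0$ are direct summands. By Lemma \ref{flat} applied to the projectors, these summands are the flat subbundles. So $G$ fails to be ample exactly when $F$ lies in a proper flat subbundle. The span of the values of $v$ is invariant under monodromy, so this happens exactly when the components of $v$ are linearly dependent.
\end{proof}

For two pairs, let $\Hom_F(V,V')$ be the bundle of maps which send $F$ into $F'$, and put $\End_FV=\Hom_F(V,V)$.

\begin{lemma}\label{index}
For any two pairs,
\[
\chi(\Hom(G,V'))=-\ell(\gamma),\qquad\chi(\Hom_F(V,V'))=1-\ell(\gamma),\qquad\chi(\End V)=N^2-\kappa.
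\]
\end{lemma}

\begin{proof}
Write $\{x\}=x-\lfloor x\rfloor$, and let $\kappa_j$ be the contribution of $P_j$ to $\kappa$. Since $\{x\}+\{-x\}=1$ for $x\notin\Z$, we have $\sum_{i,k=0}^n\{\beta_{kj}-\beta_{ij}\}=\kappa_j$. With \eqref{RR} this gives the third formula.

The bundle $\Hom(G,V')$ has rank $nN$, degree $-N\sigma$, and weights $\beta_{kj}-\beta_{ij}$ with $i\ge1$ and $k\ge0$. By \eqref{RR} and \eqref{sigma},
\begin{align*}
-\chi(\Hom(G,V'))&=N(\sigma-n)+\sum_j\Big(\kappa_j-\sum_k\{\beta_{kj}\}\Big)\\
&=\sum_j\Big(\sum_i\lfloor\beta_{ij}\rfloor-\frac{nN}2+\kappa_j\Big)=\ell(\gamma).
\end{align*}
Finally, $\Hom_F(V,V')$ is an extension of $\Hom(F,F')\cong L_0$ by $\Hom(G,V')$, and $\chi(L_0)=1$.
\end{proof}

For the pair of a solution, an element of $H^0(\Hom(G,V))$ is a constant matrix by Lemma \ref{flat}. It kills $v$, so it is zero. Therefore
\begin{equation}\label{h1}
\dim_\C H^1(\Hom(G,V))=\ell(\gamma).
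\end{equation}

\section{Classification of solutions with minimal sources}
In this section $\ell(\gamma)=0$, and we prove Theorem \ref{main}(ii).

Let $u$ and $\widetilde u$ be solutions, with curves $v,\widetilde v$ and pairs $(V,F)$, $(\widetilde V,\widetilde F)$. By Lemma \ref{index} there is a nonzero $g\in H^0(\Hom_F(V,\widetilde V))$. By Lemma \ref{flat}, $g$ is a constant matrix intertwining the two monodromies. We have $gv=c\,\widetilde v$, where $c$ is a bounded holomorphic function on $\Sigma$, hence a constant. The values of $v$ span $\C^N$, so $c\ne0$, and we may take $c=1$. Thus $\widetilde\nu=g\nu$, and comparison of the Wronskians gives $|\det g|=1$. Since both monodromies are unitary, $M=g^*g$ belongs to $\mathcal C(u)$. It is positive, $\det M=1$, and $\|\widetilde\nu\|^2=\langle M\nu,\nu\rangle$.

Conversely, for such an $M$ the curve $M^{1/2}v$ has the same monodromy as $v$, and its norms $\|\Lambda_k\|$ are comparable to those of $v$. So it defines a solution of \eqref{toda}. Different matrices $M$ give different functions $\langle M\nu,\nu\rangle$, because the components of $\nu$ are linearly independent. The exponential map identifies the set of these $M$ with the space of traceless Hermitian elements of $\mathcal C(u)$.

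It remains to find the dimension of $\mathcal C(u)$, which equals $H^0(\End V)$ by Lemma \ref{flat}. If $V$ is irreducible, this dimension is $1$. Then $N^2-\kappa=\chi(\End V)\le1$, so $d(\gamma)=0$.

Otherwise $V$ is a direct sum of proper flat subbundles $S$, none of which contains $F$. For each of them the map $S\to G$ is injective at a generic point. Hence $\Hom(G,V)\to\Hom(S,V)$ is onto at a generic point, and $H^1(\Hom(S,V))=0$ by \eqref{onto} and \eqref{h1}. Summing over $S$ gives $H^1(\End V)=0$, so $\dim\mathcal C(u)=N^2-\kappa=d(\gamma)+1$. \qed

\section{Nondegeneracy}
Here we prove Theorem \ref{nondeg}. The sources are arbitrary. We need to solve a $\bar\partial$-equation with mildly singular data.

\begin{lemma}\label{dbar}
Let $E$ be a parabolic bundle. Consider the smooth $E$-valued $(0,1)$-forms $\omega$ on $\Sigma$ such that, at each puncture, $\|\omega(\partial_{\bar t})\|=O(|t|^{\varepsilon-1})$ for some $\varepsilon>0$. There is a linear map $\omega\mapsto[\omega]\in H^1(E)$ such that, if $[\omega]=0$, then $\omega=\bar\partial\tau$ for a bounded smooth section $\tau$.
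\end{lemma}

\begin{proof}
Near a puncture, the coefficient of $\omega$ along $e_a$ is $O(|t|^{\varepsilon-1-\theta_a})$. Its Cauchy transform on a small disk is bounded if $\theta_a=0$, and is $O(|t|^{-\theta_a})$ if $0<\theta_a<1$. So there are bounded local solutions $\tau_j$, depending linearly on $\omega$. With fixed cutoff functions $\eta_j$, the form $\omega-\sum\bar\partial(\eta_j\tau_j)$ has compact support in $\Sigma$. Let $[\omega]$ be its Dolbeault class in $H^1(S^2,E_0)$. The lemma follows, because smooth sections of $E_0$ are bounded.
\end{proof}

Let $p_k$ be the orthogonal projection onto the span of $v,\dots,v^{(k-1)}$, and let $q_k=p_k-\frac kNI$. These are bounded sections of $\End V$, with $q_0=q_N=0$.

\begin{lemma}\label{proj}
For $1\le k\le n$ we have $q_{k,\bar z}\,v=0$, $\ \|q_{k,\bar z}\|^2=\frac14e^{u_k}$, and
\begin{equation}\label{eqq}
\Delta q_k=-e^{u_k}\sum_{i=1}^na_{ki}q_i.
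\end{equation}
\end{lemma}

\begin{proof}
Write $p=p_k$ and $\pi_i=p_{i+1}-p_i$. Differentiating $pv^{(i)}=v^{(i)}$ for $i<k$ gives $p_{\bar z}p=0$ and $p_zv^{(i)}=(1-p)v^{(i+1)}$. Taking adjoints, $pp_z=0$, so $p_z=p_zp$. Thus $p_z$ maps the line $\operatorname{im}\pi_{k-1}$ to the line $\operatorname{im}\pi_k$ and vanishes on the orthogonal complement of the former. By \eqref{pl}, its squared norm is $\frac14e^{u_k}$.

Moreover $p_z=[p_z,p]$ and $p_{\bar z}=[p,p_{\bar z}]$. Differentiate the first identity in $\bar z$ and the second in $z$, and add. We obtain
\[
p_{z\bar z}=[p_z,p_{\bar z}]=\tfrac14e^{u_k}(\pi_k-\pi_{k-1})=\tfrac14e^{u_k}(q_{k+1}-2q_k+q_{k-1}).\qedhere
\]
\end{proof}

For a Hermitian $s\in\mathcal C(u)$ put $\Phi^s_k=\tr(sq_k)$ and $\phi_i^s=\sum_ka_{ik}\Phi^s_k$. By \eqref{eqq}, $\phi^s$ solves \eqref{lin}. If $s_0$ is the traceless part of $s$, then $\phi^s$ is the derivative at $\varepsilon=0$ of the solutions given by $M=e^{-\varepsilon s_0}$. The functions $\phi^s$ form a space $\mathcal T$ of dimension $\dim_\C\mathcal C(u)-1$.

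Now let $\phi$ be any solution of \eqref{lin}, and put $\Phi_i=\sum_ka^{ik}\phi_k$, so that $\Delta\Phi_i=-e^{u_i}\phi_i$. Define
\[
T=\sum_{k=1}^n\phi_kq_k,\qquad a=\sum_{k=1}^n\phi_kq_{k,\bar z}.
\]
Since the Cartan matrix is symmetric, \eqref{lin} and \eqref{eqq} give $\sum_k\phi_k\Delta q_k=\sum_kq_k\Delta\phi_k$. Hence
\begin{equation}\label{green}
T_{z\bar z}=a_z+(a^*)_{\bar z}.
\end{equation}
By Lemma \ref{proj}, the form $a\,d\bar z$ takes values in $\Hom(G,V)$. It satisfies the hypothesis of Lemma \ref{dbar}, because all $\gamma_{ij}>-1$. So $\phi\mapsto[a\,d\bar z]$ is a real linear map into a space which, by \eqref{h1}, has real dimension $2\ell(\gamma)$. It suffices to show that its kernel lies in $\mathcal T$.

Suppose $[a\,d\bar z]=0$. Then $a=\tau_{\bar z}$ for a bounded section $\tau$ of $\End V$ with $\tau v=0$. By \eqref{green}, the bounded Hermitian section $s=T-\tau-\tau^*$ satisfies $s_{z\bar z}=0$. Lemma \ref{flat} shows that $s\in\mathcal C(u)$. As $\tau p_1=0$ and $a^{1k}=1-k/N$,
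\[
\tr(sp_1)=\tr(Tp_1)=\sum_k\Big(1-\frac kN\Big)\phi_k=\Phi_1.
\]
Therefore $\Phi_1-\Phi^s_1$ is a constant $c$. Replace $\phi$ by $\phi-\phi^s$, so that $\Phi_1=c$. The equation for $\Phi_1$ gives $\phi_1=0$, that is $\Phi_2=2c$. By induction $\Phi_k=kc$ and $\phi_k=0$ for all $k$. So the original $\phi$ equals $\phi^s$, and Theorem \ref{nondeg} is proved. \qed

\section{Existence}
In this section we prove Theorem \ref{main}(i) and Theorem \ref{general}.

We first translate the two conditions. Replace $g_m$ by $\e(-\sigma)g_m$. Then (MS) shows that (A) is equivalent to the existence of a polystable bundle $W$ with the rank, degree and weights of $V$. The commutant of the $g_j$ is $H^0(\End W)$.

Similarly, (B) is equivalent to the existence of an ample bundle with the rank, degree and weights of $G$. Indeed, given such a bundle, refine its Harder--Narasimhan filtration to one with stable quotients. Apply (MS) to each quotient, let $H$ act on it by its slope $x>0$, and multiply its monodromy at $\infty$ by $\e(\sigma+x)$. The direct sum of the resulting matrices satisfies (B). Conversely, given (B), apply (MS) on each eigenspace of $H$. This yields a direct sum of polystable bundles of positive slopes, of total degree $\tr H=\sigma$.

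By Lemma \ref{ample}, a solution therefore gives (A) and (B). For minimal sources the commutant has dimension $d(\gamma)+1$ by section 3. Also, (A) and (B) do not change under equivalence of sources. This proves the necessity statements in both theorems.

\medskip
For sufficiency we deform the holomorphic structure. A \emph{family} $E_\xi$, $\xi\in\C^q$, is obtained from a parabolic bundle $E$ by replacing $\bar\partial$ with $\bar\partial+\sum\xi_aA_a$. Here the $A_a$ are $\End E$-valued $(0,1)$-forms with compact support in $\Sigma$. All members of a family have the same degree and weights. We use four standard facts (compare \cite{MS,Y,Be}).
\begin{itemize}
\item[(D1)] Two parabolic bundles with the same rank, degree and weights belong to a family with $q=1$.
\item[(D2)] The set of $\xi$ for which $E_\xi$ is not stable is a closed analytic set. The same holds for ``semistable'' and for ``ample''.
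\item[(D3)] If $S\subset E$ and $H^1(\Hom(S,E/S))=0$, then for small $\xi$ the bundle $E_\xi$ has a subbundle with the rank and degree of $S$.
\item[(D4)] For almost every $\xi$ and every subbundle $S\subset E_\xi$, all the $A_a$ have zero class in $H^1(\Hom(S,E_\xi/S))$.
\end{itemize}
Let us recall the reasons. For (D1), the two extensions to $S^2$ have the same degree, so there is a smooth isomorphism between them which matches the frames $(e_a)$ near the punctures. Next, the weights of a subbundle are determined by the Schubert cells containing its fibers at the punctures. Fix its rank, its degree and these cells. Then the couples $(\xi,S)$ form a locally closed subspace $\mathcal Q$ of a relative Quot space. Properness of Quot spaces gives (D2). The linearized equation of $\mathcal Q$ is
\[
\bar\partial\dot S+\sum_a\dot\xi_a\,\mathrm{pr}\circ A_a|_S=0,
\]
for a bounded section $\dot S$ of $\Hom(S,E_\xi/S)$, where $\mathrm{pr}$ is the projection onto $E_\xi/S$. The implicit function theorem gives (D3). Sard's theorem, applied to the smooth strata of the countably many spaces $\mathcal Q$, gives (D4).

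Assume now (A) and (B), and let $W$ be the polystable bundle given by (A). The proof has three steps.

\subsection{Step 1}
\emph{There is a pair $(V,F)$ with $G$ ample, such that $H^1(\Hom(S,V/S))=0$ for every proper nonzero subbundle $S\subset V$ with $\deg S\ge0$.}

Let $G^0$ be the ample bundle given by (B), and put $F=L_{-\sigma}$ and $V^0=F\oplus G^0$. Choose forms $A_1,\dots,A_q$ with values in $\End_FV^0$ and compact support in $\Sigma$, whose classes span $H^1(\End_FV^0)$. In the resulting family $V_\xi$, the line bundle $F$ stays holomorphic. It also stays isomorphic to $L_{-\sigma}$, since a parabolic line bundle on $S^2$ is determined by its weights and degree.

For small $\xi$ the quotient $V_\xi/F$ is ample by (D2). The classes of the $A_a$ still span $H^1(\End_FV_\xi)$, because surjectivity of a Fredholm operator is an open condition. Choose such a $\xi$ which also satisfies (D4), and let $V=V_\xi$.

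Let $S$ be as in the statement. Then $V/S$ has degree at most $0$, so it is not a quotient of $G$. Thus $F\not\subset S$, and the natural map
\[
\End_FV\longrightarrow\Hom(S,V/S)
\]
is onto at a generic point. By \eqref{onto}, the classes of the $A_a$ span $H^1(\Hom(S,V/S))$. By (D4) these classes are zero, which proves Step 1.

\subsection{Step 2}
\emph{If $W$ is stable, so is $V$. If $H^1(\End W)=0$, then $V\cong W$.}

Join $V$ to $W$ by a one-parameter family, using (D1). By (D2) there are semistable members arbitrarily close to $V$, and stable ones if $W$ is stable. By Step 1 and (D3), a proper nonzero subbundle of $V$ of nonnegative degree would persist in these members. Hence $V$ is semistable, and it is stable if $W$ is.

Suppose that $H^1(\End W)=0$. We show by induction on the rank that any semistable bundle $V$ with the rank, degree and weights of $W$ is isomorphic to $W$. Write $W=W_1\oplus W'$ with $W_1$ stable. By \eqref{RR},
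\[
\chi(\Hom(W_1,V))=\chi(\Hom(W_1,W))=\dim H^0(\Hom(W_1,W))>0.
\]
So there is a nonzero map $W_1\to V$. Since $W_1$ is stable and $V$ is semistable of the same slope, it is an isomorphism onto a subbundle, with semistable quotient. By induction $V/W_1\cong W'$. The extension splits because $H^1(\Hom(W',W_1))=0$.

\subsection{Step 3}
\emph{Construction of the solution.}

In Theorem \ref{general}, and in Theorem \ref{main} with $d(\gamma)=0$, the bundle $W$ is stable. In Theorem \ref{main} with $d(\gamma)>0$, we have $\dim H^0(\End W)=N^2-\kappa=\chi(\End W)$, so $H^1(\End W)=0$. In all cases $V$ is polystable by Step 2. By (MS) we may regard it as a flat unitary bundle, which is irreducible when $W$ is stable.

Since $G$ is ample, Lemma \ref{ample} gives a unitary curve $v$. By Lemma \ref{curve} it defines a solution of the Toda system with $\int e^{u_1}=4\pi\sigma$. At each point, the exponents of this solution modulo $1$ are determined by the local monodromy, that is, by the weights of $V$. So its sources are equivalent to the given ones. This proves Theorem \ref{general}.

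If the given sources are minimal, they are equivalent only to themselves, so we have solved \eqref{toda}. The proof of Theorem \ref{main} is complete. \qed

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
The exponents at $P_j$ are $0,1-b_j,\dots,n-b_j$. Hence $\sigma=n(1-b)$ and $d(\gamma)=\max\{0,n(n+2-m)\}$. The matrices in (B) are $g_j'=\e(-b_j)I$. Condition (B) forces $\sigma>0$, that is $b<1$. Conversely, if $b<1$ it holds with $H=(1-b)I$.

Assume $b<1$. The matrices $\e(b_j)g_j$ have eigenvalues $\e(b_j),1,\dots,1$ and product $\e(b)I$. By (MS), the matrices in (A) correspond to polystable bundles $E$ of rank $N$ and slope $b$, with weights $b_j,0,\dots,0$ at $P_j$. For such a bundle $\deg E_0=0$. A line subbundle of $E_0$ of positive degree would have parabolic degree at least $1>b$, so $E_0$ is trivial. Thus $E$ is described by lines $l_1,\dots,l_m\subset\C^N$, and a subbundle $S$ has
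\[
\deg S=\deg S_0+\sum_{j:\ l_j\subset S_0|_{P_j}}b_j.
\]

Suppose there is a solution. Testing with the constant line $l_j$ gives $b_j\le b$, hence $m\ge N$. If some $b_j=b$, then $E$ is not stable, so $d(\gamma)>0$. This forces $m=N$, and then all $b_j$ equal $b$. So (a) or (b) holds.

Conversely, choose the lines so that any $N$ of them are independent. In case (b), $E$ is a sum of $N$ non-isomorphic line bundles of degree $b$. The commutant has dimension $N=d(\gamma)+1$, as required.

In case (a) we have $m>N$ and $d(\gamma)=0$, and we must show that $E$ is stable. Let $S$ have rank $r$ with $0<r<N$, and let $\deg S_0=-k\le0$. If $k\ge N-r$, then $\deg S\le-k+Nb<rb$. If $k<N-r$, write $E_0/S_0$ as a sum of $N-r$ line bundles. Their degrees are nonnegative and add up to $k$, so at least $N-r-k$ of them are trivial. Hence $S_0$ lies in a constant subspace of dimension $r+k<N$. This subspace contains at most $r+k$ of the lines, and so
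\[
\deg S<-k+(r+k)b\le rb.
\]
Thus $E$ is stable, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $B=\sum_jb_j$. Then $\sigma=c-B$ and $d(\gamma)=0$. Suppose there is a solution. It is unique and $V$ is stable.

Let $\mathcal M$ be the line bundle of degree $c$ with weight $b_j$ at $P_j$ for $j\le m-2$, weight $0$ at $P_{m-1}$, and weight $\sigma$ at $P_m$. Then $V\otimes\mathcal M$ is stable of slope $c$, and every nonzero quotient of $G\otimes\mathcal M$ has slope greater than $c$. Let $L(x,y)$ be the line bundle of degree $x+y$ with weights $x$ at $P_{m-1}$, $y$ at $P_m$, and $0$ elsewhere. By \eqref{RR},
\begin{align*}
\chi\big(\Hom(L(\beta_i,\beta'_{n-i}),V\otimes\mathcal M)\big)&=N-i-(n-i)=1&&(0\le i\le n),\\
\chi\big(\Hom(G\otimes\mathcal M,L(\beta_i,\beta'_{N-i}))\big)&=n-(n-i)-(i-1)=1&&(1\le i\le n).
\end{align*}
So nonzero morphisms exist in both cases. They give $\beta_i+\beta'_{n-i}<c$ and $\beta_i+\beta'_{N-i}>c$, which is \eqref{inter}.

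Conversely, assume \eqref{inter} and $c<1$. Condition (B) holds with diagonal matrices and $H=\operatorname{diag}(\beta_i+\beta'_{N-i}-c)_{1\le i\le n}$. The numbers $\e(\beta_i)$ and $\e(c-\beta_i')$ interlace on the unit circle. By Beukers--Heckman \cite[Corollary 4.7]{BH}, they are the eigenvalues of an irreducible pair of unitary matrices $g,\widetilde g$ such that $r=\widetilde gg^{-1}$ is a complex reflection. Its determinant is $\e(B)$. Write $r=r_1\cdots r_{m-2}$, where $r_j$ is the reflection along the same line with eigenvalue $\e(b_j)$. Then
\[
g_j=\e(-b_j)r_j\quad(j\le m-2),\qquad g_{m-1}=g,\qquad g_m=\e(c)\widetilde g^{-1}
\]
are irreducible and satisfy (A). Theorem \ref{main} gives a solution.
\end{proof}

\section{Proof of Theorem \ref{meanfield}}
Let $w$ solve \eqref{mf}. In a stereographic coordinate define $u_k$ by $e^{u_k}dx=\rho_kh_ke^{w_k}dA/\int h_ke^{w_k}$. For the given $\rho_k$ we have $\sum_ka_{ik}\rho_k=4\pi(2-Nb\,\delta_{i1})$. Hence
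\[
\Delta u_i+\sum_ka_{ik}e^{u_k}=-\delta_{i1}\Theta,\qquad\Theta\,dx=(Nb-\Delta_{S^2}\log h_1)\,dA.
\]
The function $\Theta$ is nonnegative, not identically zero, and independent of $w$.

On $V=\bigoplus_{k=0}^n\mathcal O(2k-n)$, with its standard frame $e_0,\dots,e_n$ over $\C$, take the diagonal metric $\|e_k\|^2=\eta_k$, where $\eta_k/\eta_{k-1}=\frac14e^{u_k}$ and $\prod\eta_k=1$. The Frenet equations
\[
\nabla_ze_k=(\log\eta_k)_z\,e_k+e_{k+1},\qquad\nabla_{\bar z}e_k=-\tfrac14e^{u_k}e_{k-1},\qquad e_{-1}=e_N=0,
\]
define a smooth unitary connection on $S^2$. With the convention $e^{u_0}=e^{u_N}=0$, its curvature is
\[
4[\nabla_z,\nabla_{\bar z}]e_k=\big(e^{u_{k+1}}-e^{u_k}-\Delta\log\eta_k\big)e_k=\Theta\Big(\frac1N-p_1\Big)e_k,
\]
where $p_1$ is the projection onto $F=\C e_0$. Give $V$ the holomorphic structure $\nabla_{\bar z}$. Then $\deg V=0$, and $F\cong\mathcal O(-n)$ is a holomorphic subbundle.

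Let $(\widetilde V,\widetilde F)$ come from a second solution. As in Lemma \ref{index}, $\chi(\Hom_F(V,\widetilde V))=1$. So there is a nonzero holomorphic map $g:V\to\widetilde V$ with $gp_1=\widetilde p_1gp_1$. In the Hilbert--Schmidt norm,
\[
\Delta\|g\|^2=4\|\nabla_zg\|^2+\Theta\big(\|\widetilde p_1g\|^2-\|gp_1\|^2\big)\ge4\|\nabla_zg\|^2.
\]
Hence $g$ is parallel. The parallel endomorphism $g^*g$ commutes with the curvature, so $e_0$ is an eigenvector of it on the open set $\{\Theta>0\}$. The derivatives $\nabla_z^ke_0$ span $V$, so $g^*g$ is a scalar. Since $ge_0=c\,\widetilde e_0$ for a constant $c\ne0$, the Gram--Schmidt process gives $ge_k=c\,\widetilde e_k$ for all $k$. Thus $\widetilde\eta_k/\eta_k$ does not depend on $k$, and $\widetilde u=u$. \qed

\section{Appendix: an example for $SU(3)$}
Let $n=2$ and $\mu_i=1+\gamma_i$. A source is minimal exactly when
\[
\mu_1+\mu_2\le1,\qquad\text{or}\qquad\mu_2=1\ \text{ and }\ \mu_1\le1.
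\]
Take three sources with $\mu_1=\mu_2=\mu\in(\frac13,1)$. The double of the equilateral spherical triangle with angles $\pi\mu$ is a metric $e^w|dz|^2$ of curvature $1$, and $u_1=u_2=w+\log2$ solves \eqref{toda}.

\begin{itemize}
\item \emph{Case 1}: $\frac13<\mu<\frac12$. The sources are minimal and $\kappa=9$. So this solution is the only one, and it is nondegenerate.

\item \emph{Case 2}: $\mu=\frac12$. The sources are minimal and $\kappa=6$. So the solutions form a nondegenerate family of dimension two.

\item \emph{Case 3}: $\frac12<\mu<1$. The defect is $3$. The monodromy acts on $\C^3$ by rotations of angle $2\pi\mu$ about distinct axes, so it is irreducible and $\mathcal C(u)=\C I$. For $\phi_1=-\phi_2=\psi$, system \eqref{lin} becomes $\Delta\psi+6e^w\psi=0$. The first Dirichlet eigenvalue of the triangle depends continuously on $\mu$. It equals $12$ at $\mu=\frac12$, where the triangle is an octant, and it tends to $2$ as $\mu\to1$, where the triangle becomes a hemisphere. So it equals $6$ for some $\mu\in(\frac12,1)$. The odd reflection of the eigenfunction is then a nonzero bounded solution of \eqref{lin}.
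\end{itemize}

Thus minimality in the first part of Theorem \ref{nondeg} cannot be replaced by the condition $\gamma_{ij}\le0$, although the two conditions agree for $n=1$.

\end{document}
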